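\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Fb}{\hat F_{gm,b}}
\newcommand{\Fu}{\hat F_{gm}}

\begin{document}

\title{Compressed Counting: A Short Proof of the Sample Complexity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em Compressed Counting (CC)}, due to Ping Li, estimates the $\alpha$th frequency moment of a non-negative data stream from $k$ maximally skewed stable projections. Li's main result is that the geometric mean estimator has relative error at most $\epsilon$, with probability at least $1-\delta$, once $k\geq G\epsilon^{-2}\log(2/\delta)$. The constant $G$ is explicit and tends to $\epsilon^2/\log(1+\epsilon)=O(\epsilon)$ as $\Delta=|\alpha-1|\to0$, with a precise rate for each tail.

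We give a short proof that starts from the characteristic function and keeps the same estimator, constants and range of $\alpha$. Up to a factor $e^{O(\Delta)}$, the relevant moment generating function is a ratio of two linear functions. The two $\sqrt\Delta$ rates are then read off from the gap between its pole and its zero, by the AM--GM inequality. The third rate follows from the convexity of $\log\Gamma$.

The proof also sharpens the $o(\sqrt\Delta)$ remainders to $O(\Delta)$, corrects the remainder in the third rate, and gives $G=O(\epsilon+\Delta)$ uniformly in both parameters.
\end{abstract}

\section{Introduction}

The sum of a time-varying vector $A_t\in\mathbb R^D$ can be tracked with one counter. Tracking the $\alpha$th frequency moment
\[
F=F_{(\alpha)}=\sum_{i=1}^D A_t[i]^\alpha
\]
in small space is harder when $\alpha\ne1$. With {\em Compressed Counting}, Li~\cite{CC} showed that the cost drops sharply as $\alpha$ approaches $1$. This paper gives a simpler proof of that result.

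Throughout, $0<\alpha\le2$ and $\alpha\neq1$. We write $\gamma_e$ for Euler's constant and put
\[
\Delta=|\alpha-1|,\qquad \kappa=1-\Delta=\min(\alpha,2-\alpha).
\]

\subsection{The Data Model}

We use the model of \cite{CC}. An update $(i_t,I_t)$ adds $I_t$, of either sign, to coordinate $i_t$. All coordinates must be non-negative when the query is made. We assume $F>0$, since the zero vector is estimated exactly.

\subsection{Skewed Stable Distributions and Random Projections}

The maximally skewed stable law $S(\alpha,1,F)$ is the law of a variable $Z$ with
\begin{equation}\label{eq:cf}
\E\exp\left(\sqrt{-1}\,uZ\right)=\exp\left(-Fu^\alpha\left(1-\sqrt{-1}\tan\frac{\pi\alpha}2\right)\right),\qquad u>0.
\end{equation}
CC draws independent $r_{ij}\sim S(\alpha,1,1)$ and maintains the linear forms $x_j=\sum_i r_{ij}A_t[i]$ for $j=1,\dots,k$. Multiplying characteristic functions shows that at query time the $x_j$ are independent with law $S(\alpha,1,F)$.

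\subsection{Comparisons with Previous Studies}

The study of frequency moments in streams goes back to \cite{AMS}. Symmetric stable projections were introduced by Indyk~\cite{Indyk}, and their geometric mean estimator was analyzed in \cite{Li08}. They use on the order of $1/\epsilon^2$ projections even near $\alpha=1$.

The closest work to ours is \cite{CC} itself, together with its precursor \cite{CC0}. There the moments are derived from a theorem of Zolotarev~\cite{Zolotarev} and inserted into Chernoff's bound~\cite{Chernoff}. Convexity of the right-tail exponent and monotonicity of the normalizing constant are checked through partial fractions and infinite products, separately for $\alpha<1$ and $\alpha>1$. Each rate is then found by expanding a transcendental equation into series, locating its root asymptotically, and substituting the root into further expansions.

Later papers change the estimator \cite{Quantile,Improving,Min,Entropy}, or work at $\alpha=1$ to estimate entropy \cite{CliffordCosma}. For $\alpha<1$, the estimators of \cite{Min,Entropy} have better sample complexity near $1$ than the geometric mean. We know of no other proof of the rates in \cite{CC}.

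We keep Li's plan of applying Chernoff's bound to exact moments. The difference is that we never locate the optimal parameter. We approximate the whole objective, uniformly within $O(\Delta)$, by a function that can be maximized by inspection. All the expansions just listed become unnecessary. The factorization (\ref{eq:factor}) and the two approximations in Appendix~\ref{app:rates} are our contribution.

The other ingredients are classical, and we prove them to keep the paper self-contained. Obtaining absolute moments by integrating $1-\cos ux$ is standard; see \cite[p.~18]{ST} and the survey in \cite{MP}. The continuation argument in Appendix~\ref{app:moments} is that of Pringsheim and Landau \cite[Ch.~II]{Widder}. Convexity of a cumulant generating function is a textbook fact. Isolating the nearest pole is a familiar device in asymptotics \cite{FS}.

\subsection{The Estimator and the Main Result}

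The tail bounds of \cite{CC} are stated for the {\em geometric mean} estimator
\[
\Fb=e^{\gamma_e(\alpha-1)}\cos\left(\frac{\pi\kappa}2\right)\prod_{j=1}^k|x_j|^{\alpha/k}.
\]
For $k\geq2$, its unbiased multiple is denoted by $\Fu$. The main result of \cite{CC} has three parts, Lemmas 4, 5 and 6 of that paper:
\begin{itemize}
\item exponential tail bounds with explicit constants $G_R$ and $G_L$ (our Lemma~\ref{lem:tails});
\item the rates of these constants as $\Delta\to0$ (our Lemma~\ref{lem:rates});
\item the sample complexity, which is $O(\epsilon^{-1}\log(2/\delta))$ near $\alpha=1$ (our Lemma~\ref{lem:complexity}).
\end{itemize}
We prove all three. The harmonic mean estimator and the logarithmic norm are separate topics of \cite{CC}, and we do not revisit them.

\subsection{Paper Organization}

Section~\ref{sec:gm} states the lemmas and gives the two shortest proofs. Section~\ref{sec:conclusion} concludes. The remaining three proofs are in the appendices.

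\section{The Geometric Mean Estimator}\label{sec:gm}

For $Z\sim S(\alpha,1,F)$, put
\[
X=\left(\frac{\cos(\pi\kappa/2)}{F}\right)^{1/\alpha}Z,\qquad
Y=\alpha\log|X|+\gamma_e(\alpha-1),\qquad K(s)=\log\E e^{sY}.
\]
The function (\ref{eq:cf}) is integrable, so $X$ has a density. Thus $Y$ is almost surely finite and is not constant. If $\bar Y$ is the average of the $k$ independent copies of $Y$ obtained from $x_1,\dots,x_k$, then
\[
\Fb=Fe^{\bar Y}.
\]
Everything is therefore determined by $K$, which we compute first.

\begin{lemma}\label{lem:moments}
Let $J=(-\infty,1)$ if $\alpha<1$, $J=(-1/\alpha,1)$ if $1<\alpha<2$, and $J=(-1/2,\infty)$ if $\alpha=2$. For $s\in J$, with removable singularities filled in,
\begin{equation}\label{eq:M}
e^{K(s)}=e^{\gamma_e(\alpha-1)s}\,
\frac{\Gamma(1-s)\cos(\pi\kappa s/2)}{\Gamma(1-\alpha s)\cos(\pi\alpha s/2)}.
\end{equation}
Moreover, $K(s)/|s|\to\infty$ at both ends of $J$.

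\noindent\textbf{Proof:} See Appendix~\ref{app:moments}. $\Box$
\end{lemma}

The next lemma describes the shape of $K$ and recovers the monotonicity and moment statements of \cite[Lemma 3]{CC}.

\begin{lemma}\label{lem:shape}
The function $K$ is strictly convex on $J$, $K(0)=K'(0)=0$, and $K'$ maps $J$ onto $\mathbb R$. For an absolute constant $C$,
\begin{equation}\label{eq:quad}
0\le K(s)\le C\Delta s^2\qquad(|s|\le1/4).
\end{equation}
The unbiased estimator is $\Fu=e^{-b_k}\Fb$, where $b_k=kK(1/k)$ decreases to $0$. For fixed $t$, as $k\to\infty$,
\[
\E\,(\Fu/F)^t=\exp\left(\frac{(t^2-t)V}{2k}+O(k^{-2})\right),\qquad V=\frac{\pi^2}{12}\left(\alpha^2+2-3\kappa^2\right).
\]
In particular, $\mathrm{Var}(\Fu/F)=V/k+O(k^{-2})$.

\noindent\textbf{Proof:} See Appendix~\ref{app:shape}. $\Box$
\end{lemma}

For $L>0$, define the two Chernoff exponents
\[
H_\pm(L)=\sup\{\,sL-K(\pm s):\ s\ge0,\ \pm s\in J\,\}.
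\]
Markov's inequality applied to $e^{\pm sk\bar Y}$ gives
\begin{equation}\label{eq:chernoff}
\Prob(\pm\bar Y\ge L)\le e^{-kH_\pm(L)}.
\end{equation}
The thresholds we need are
\[
L_R=\log(1+\epsilon)\quad(\epsilon>0),\qquad L_L=-\log(1-\epsilon)\quad(0<\epsilon<1).
\]

\begin{lemma}\label{lem:tails}
The equations $K'(C_R)=L_R$ and $K'(-C_L)=-L_L$ have unique solutions with $C_R,-C_L\in J$, and $C_R,C_L>0$. We have
\[
\Prob\left(\Fb\ge(1+\epsilon)F\right)\le e^{-k\epsilon^2/G_R},\qquad
\Prob\left(\Fb\le(1-\epsilon)F\right)\le e^{-k\epsilon^2/G_L},
\]
where
\begin{align*}
\frac{\epsilon^2}{G_R}=H_+(L_R)&=C_RL_R-\gamma_e(\alpha-1)C_R\\
&\qquad-\log\left(\frac2\pi\,\Gamma(\alpha C_R)\Gamma(1-C_R)\cos\frac{\pi\kappa C_R}2\sin\frac{\pi\alpha C_R}2\right),\\
\frac{\epsilon^2}{G_L}=H_-(L_L)&=C_LL_L+\gamma_e(\alpha-1)C_L
+\log\frac{\alpha\,\Gamma(\alpha C_L)\cos(\pi\alpha C_L/2)}{\Gamma(C_L)\cos(\pi\kappa C_L/2)}.
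\end{align*}
\end{lemma}

\noindent\textbf{Proof:} The tail bounds are (\ref{eq:chernoff}). By Lemma~\ref{lem:shape}, $K'$ is an increasing bijection from $J$ to $\mathbb R$ that fixes $0$. So $C_R$ and $C_L$ exist, are unique and positive, and attain the two suprema. The formulas follow from (\ref{eq:M}), using $\Gamma(1+z)=z\Gamma(z)$ and Euler's reflection formula in the form
\begin{equation}\label{eq:reflect}
\frac1{\Gamma(1-z)\cos(\pi z/2)}=\frac2\pi\,\Gamma(z)\sin\frac{\pi z}2.\qquad\Box
\end{equation}

These are exactly the constants of \cite[Lemma 4]{CC}. Their behavior near $\alpha=1$ is as follows.

\begin{lemma}\label{lem:rates}
Let $0<\Delta\le1/2$. With absolute implied constants,
\begin{align}
\frac{\epsilon^2}{G_R}&=L_R-2\sqrt{\Delta L_R}+O\big(\Delta(1+L_R)\big),\label{eq:R}\\
\frac{\epsilon^2}{G_L}&=L_L-2\sqrt{2\Delta L_L}+O\big(\Delta(1+L_L)\big)&&\text{if }\alpha>1,\label{eq:L1}\\
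\frac{\epsilon^2}{G_L}&=\Delta\,\alpha^{\alpha/\Delta}\,e^{L_L/\Delta-\gamma_e}+O(\Delta)&&\text{if }\alpha<1.\label{eq:L2}
\end{align}

\noindent\textbf{Proof:} See Appendix~\ref{app:rates}. $\Box$
\end{lemma}

The terms $\Delta$ and $2\Delta$ under the square roots have a simple meaning. The right side of (\ref{eq:M}) has a pole at $1$ and a zero at $1/\kappa$, about $\Delta$ apart. For $\alpha>1$ it also has a pole at $-1/\alpha$ and a zero at $-1/\kappa$, about $2\Delta$ apart. For $\alpha<1$ this second pair cancels, which is why the left tail is then so much thinner.

For fixed $\epsilon$, (\ref{eq:R}) and (\ref{eq:L1}) are the first two rates of \cite[Lemma 5]{CC}, with $O(\Delta)$ in place of $o(\sqrt\Delta)$. Since $\alpha^{\alpha/\Delta}=e^{-1}(1+\Delta/2+O(\Delta^2))$ for $\alpha<1$, (\ref{eq:L2}) gives the third:
\[
\frac{\epsilon^2}{G_L}=\Delta\exp\left(\frac{L_L}\Delta-1-\gamma_e\right)\left(1+\frac\Delta2+o(\Delta)\right).
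\]
The leading term agrees with \cite{CC}, where the remainder is printed as $o(\Delta e^{1/\Delta})$. Our expansion proves that remainder when $L_L\le1$, that is, when $\epsilon\le1-1/e$. It also shows that the printed remainder is false for larger $\epsilon$, and that $o(\Delta e^{L_L/\Delta})$ is correct for every $\epsilon$.

We can now state the sample complexity.

\begin{lemma}\label{lem:complexity}
Let $0<\epsilon,\delta<1$ and $G=\max(G_R,G_L)$. If $k\ge G\epsilon^{-2}\log(2/\delta)$, then $|\Fb-F|<\epsilon F$ with probability at least $1-\delta$. For fixed $\epsilon$, $G\to\epsilon^2/\log(1+\epsilon)$ as $\Delta\to0$. For all $\alpha$ and $\epsilon$,
\[
G\le16(\epsilon+C\Delta).
\]
The same guarantee holds for $\Fu$ with $16(\epsilon+C\Delta)$ in place of $G$. In particular, whenever $\Delta=O(\epsilon)$, either estimator needs only $k=O(\epsilon^{-1}\log(2/\delta))$ projections.
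\end{lemma}

\noindent\textbf{Proof:} The first claim is Lemma~\ref{lem:tails} with a union bound. The limit follows from Lemma~\ref{lem:rates}, since $L_R<L_L$. Taking $s=\epsilon/(4(\epsilon+C\Delta))\le1/4$ in (\ref{eq:quad}) gives
\[
H_\pm(\epsilon/2)\ \ge\ \frac{s\epsilon}2-C\Delta s^2\ \ge\ \frac{s\epsilon}4\ =\ \frac{\epsilon^2}{16(\epsilon+C\Delta)}.
\]
As $L_R,L_L\ge\epsilon/2$ and $H_\pm$ are non-decreasing, this bounds $G$.

For $\Fu$, the assumed $k$ exceeds both $4$ and $2C\Delta/\epsilon$, so $0\le b_k\le C\Delta/k\le\epsilon/2$. Since $L_L\ge\epsilon$, a relative error of $\epsilon$ or more forces $|\bar Y|\ge\epsilon/2$. Now apply (\ref{eq:chernoff}). $\Box$

\section{Conclusion}\label{sec:conclusion}

The geometric mean estimator of Compressed Counting is governed by one convex function $K$. The bound $k=O(1/\epsilon)$ holds because $K''=O(\Delta)$ near the origin. The $\sqrt\Delta$ rates come from the distance between a pole of $e^K$ and the zero beside it, and the exponential rate arises when the two cancel. In each case, approximating $K$ before optimizing removes the need to solve for the Chernoff parameter.

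\appendix

\section{Proof of Lemma \ref{lem:moments}}\label{app:moments}

Since $\tan(\pi\alpha/2)=\pm\tan(\pi\kappa/2)$, equation (\ref{eq:cf}) says that $\E e^{\sqrt{-1}uX}=e^{-wu^\alpha}$ for $u>0$, where $w=e^{\mp\sqrt{-1}\pi\kappa/2}$. We use Euler's integral
\begin{equation}\label{eq:euler}
\int_0^\infty\frac{1-e^{-zu}}{u^{1+q}}\,du=\frac{\Gamma(1-q)}q\,z^q\qquad(0<q<1,\ \mathrm{Re}\,z\ge0).
\end{equation}
For $z>0$ this is an integration by parts. It extends because both sides are analytic in the open half-plane and continuous on its closure.

Let $0<s<1/2$. By Tonelli's theorem, $\E\int_0^\infty(1-\cos uX)\,u^{-1-\alpha s}du$ may be evaluated in either order. If we integrate first, we use the real part of (\ref{eq:euler}) with $(z,q)=(\sqrt{-1}|X|,\alpha s)$. If we take the expectation first and substitute $v=u^\alpha$, we use it with $(z,q)=(w,s)$. Hence
\[
\frac{\Gamma(1-\alpha s)}{\alpha s}\cos\left(\frac{\pi\alpha s}2\right)\E|X|^{\alpha s}
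=\frac{\Gamma(1-s)}{\alpha s}\cos\left(\frac{\pi\kappa s}2\right),
\]
which is (\ref{eq:M}) on $(0,1/2)$.

Let $m(s)$ denote the right side of (\ref{eq:M}). By (\ref{eq:reflect}), $m$ is analytic on $(-1/\alpha,1)$. The fraction in (\ref{eq:M}) reduces to $\Gamma(1-s)/\Gamma(1-\alpha s)$ if $\alpha<1$, and to $\Gamma(1+2s)/\Gamma(1+s)$ if $\alpha=2$. So $m$ is analytic on $J$, and the same expressions show that it has a pole at each finite end of $J$.

Let $(a,b)\supseteq(0,1/2)$ be the largest open subinterval of $J$ on which $\E e^{sY}$ is finite. There $\E e^{sY}$ is analytic, so it equals $m(s)$. Suppose $b\in J$. Choose $s_0\in(a,b)$ so close to $b$ that the Taylor series of $m$ at $s_0$ converges absolutely at some increment $h>b-s_0$. By monotone convergence,
\[
\tfrac12\,\E e^{(s_0+h)Y}\le\E\left(e^{s_0Y}\cosh hY\right)=\sum_{n\ge0}m^{(2n)}(s_0)\frac{h^{2n}}{(2n)!}<\infty.
\]
This contradicts the maximality of $b$. The same argument applies at $a$, so $(a,b)=J$.

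Finally, $K(s)/|s|\to\infty$ at a finite end of $J$ because of the pole, and at an infinite end by Stirling's formula. $\Box$

\section{Proof of Lemma \ref{lem:shape}}\label{app:shape}

The number $K''(s)$ is the variance of $Y$ under the law reweighted by $e^{sY-K(s)}$, so it is positive. With the growth of $K$ in Lemma~\ref{lem:moments}, this shows that $K'$ maps $J$ onto $\mathbb R$. Formula (\ref{eq:M}) and $\Gamma'(1)=-\gamma_e$ give $K(0)=K'(0)=0$.

Put $f(z)=\log\Gamma(1-z)$ and $g(z)=\log\cos(\pi z/2)$, both smooth on $[-1/2,1/2]$. For $|s|\le1/4$,
\[
K''(s)=\left[f''(s)-\alpha^2f''(\alpha s)\right]+\left[\kappa^2g''(\kappa s)-\alpha^2g''(\alpha s)\right].
\]
The numbers $1,\alpha,\kappa$ lie in $[0,2]$ and differ by at most $2\Delta$. So both brackets are $O(\Delta)$ by the mean value theorem, and (\ref{eq:quad}) follows. Also $K''(0)=V$, since $f''(0)=\pi^2/6$ and $g''(0)=-\pi^2/4$.

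By independence, $\E\Fb=Fe^{b_k}$. The number $b_k$ is the slope of the chord of $K$ over $[0,1/k]$, so it decreases to $K'(0)=0$. The moment expansion is Taylor's formula applied to $\log\E(\Fu/F)^t=kK(t/k)-tkK(1/k)$. $\Box$

\section{Proof of Lemma \ref{lem:rates}}\label{app:rates}

\paragraph{The rates (\ref{eq:R}) and (\ref{eq:L1}).}
Let $c(z)=\cos(\pi z/2)/(1-z^2)$, with $c(\pm1)=\pi/4$. Using $\Gamma(1-z)=\Gamma(2-z)/(1-z)$, we rewrite (\ref{eq:M}) as
\begin{equation}\label{eq:factor}
e^{K(s)}=\frac{1-\kappa s}{1-s}\cdot\frac{1+\kappa s}{1+\alpha s}\cdot
\left[e^{\gamma_e(\alpha-1)s}\,\frac{c(\kappa s)}{c(\alpha s)}\,\frac{\Gamma(2-s)}{\Gamma(2-\alpha s)}\right].
\end{equation}
The functions $c(z)$ and $\Gamma(2-z)$ are smooth and positive on $[-3/2,3/2]$, so their logarithms are Lipschitz there. For $|s|\le1$, the points $s,\alpha s,\kappa s$ lie in that interval and differ by at most $2\Delta$. The bracket is therefore $e^{O(\Delta)}$, uniformly in $s$.

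The second fraction in (\ref{eq:factor}) is also $e^{O(\Delta)}$ when $0\le s\le1$, and so is the first when $-1\le s\le0$. On each side of the origin only one fraction remains. Dividing it by $\kappa$ or by $\kappa/\alpha$, both of which are $e^{O(\Delta)}$, we obtain
\[
K(\pm s)=\log\left(1+\frac d{p-s}\right)+O(\Delta)\qquad\text{uniformly for }0\le s<p,
\]
with the following pole $p$ and gap $d$:
\[
\begin{array}{lll}
\text{right tail }(+): & p=1, & d=1/\kappa-1=\Delta\,(1+O(\Delta));\\[3pt]
\text{left tail }(-),\ \alpha>1:\quad & p=1/\alpha,\quad & d=1/\kappa-1/\alpha=2\Delta\,(1+O(\Delta)).
\end{array}
\]
In both cases $[0,p)$ is the whole range of the supremum defining $H_\pm$. Setting $u=p-s$ gives
\[
H_\pm(L)=pL-\mu+O(\Delta),\qquad \mu=\inf_{0<u\le p}\left\{uL+\log\left(1+\frac du\right)\right\}.
\]
Now $d/(u+d)\le\log(1+d/u)\le d/u$. By AM--GM,
\[
uL+\frac d{u+d}=(u+d)L+\frac d{u+d}-dL\ \ge\ 2\sqrt{dL}-dL.
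\]
In the other direction, choose $u$ by $1/u=\sqrt{L/d}+1/p$. Then $u\le p$, $uL\le\sqrt{dL}$ and $d/u=\sqrt{dL}+d/p$. Hence
\[
2\sqrt{dL}-dL\ \le\ \mu\ \le\ 2\sqrt{dL}+d/p.
\]
Since $p=1+O(\Delta)$ and $d=O(\Delta)$, we conclude that $H_\pm(L)=L-2\sqrt{dL}+O(\Delta(1+L))$. Inserting the two values of $d$, and using $\sqrt{\Delta L}\le1+L$, proves (\ref{eq:R}) and (\ref{eq:L1}).

\paragraph{The rate (\ref{eq:L2}).}
For $\alpha<1$ the cosines in (\ref{eq:M}) cancel. With $\psi=(\log\Gamma)'$,
\[
K(-s)=\gamma_e\Delta s+\int_{\alpha s}^s\psi(1+u)\,du\qquad(s>0).
\]
As $\log\Gamma$ is convex, $\psi(1+u)$ lies between the slopes of its chords over $[u,u+1]$ and $[u+1,u+2]$. That is,
\[
\log u\le\psi(1+u)\le\log(1+u)\le\log u+1/u.
\]
Over $[\alpha s,s]$, the integral of $\log u$ is $\Delta s(\log s-1)-\alpha s\log\alpha$, and that of $1/u$ is $\log(1/\alpha)$. So, with $s_*=\alpha^{\alpha/\Delta}e^{L/\Delta-\gamma_e}$,
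\[
sL-K(-s)=\Delta s\left(1+\log\frac{s_*}s\right)-\theta(s),\qquad0\le\theta(s)\le\log\frac1\alpha.
\]
Because $1+\log x\le x$, the first term on the right is at most $\Delta s_*$, with equality at $s=s_*$. Therefore
\[
\Delta s_*-\log(1/\alpha)\ \le\ H_-(L)\ \le\ \Delta s_*.
\]
Since $\log(1/\alpha)\le2\Delta$, this proves (\ref{eq:L2}). $\Box$

\end{document}
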